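\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[linktocpage]{hyperref}

\newcommand{\LF}{\overrightarrow{\Delta}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\Lip}{\mathrm{Lip}_c}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Riesz transforms with a curvature remainder]{Riesz transforms and Littlewood-Paley-Stein functions with an integral curvature remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a form of Bakry's Riesz transform inequality which holds on every complete weighted manifold. If the Ricci curvature is bounded below by a function $-\rho\le0$ and $p>3$, then
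$\|du\|_p\le C_p(\|\Delta^{1/2}u\|_p+\|mu\|_p)$, where $m$ solves $\Delta (m^{p-2})+m^p=\rho^{p/2}$ and satisfies $\|m\|_p\le\|\rho^{1/2}\|_p$. The constant depends only on $p$. The exponents $2\le p\le 3$ are covered by the weights of higher order. We deduce bounds for the Riesz transform and the vertical Littlewood-Paley-Stein function under integral conditions on $\rho$ of arbitrary size, with no doubling property, heat kernel bound, subcriticality or maximal inequality on forms. We also obtain Meyer's inequalities for all $p\in(1,\infty)$ from a logarithmic Sobolev inequality and one exponential moment of $\rho$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

Let $M$ be a complete connected Riemannian manifold without boundary, equipped with a measure $d\mu=e^{-\varphi}d\mathrm{vol}$, where $\varphi$ is smooth. Norms, integrals and adjoints are taken with respect to $\mu$. We write $\Delta=d^*d$ for the non-negative Laplacian on functions, $\LF$ for the Hodge-de Rham Laplacian on $1$-forms, and $R=\mathrm{Ric}+\mathrm{Hess}\,\varphi$. For exact forms, Bochner's formula reads
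\begin{equation}\label{bochner}
d\Delta u=\LF du=\nabla^*\nabla du+R\,du .
\end{equation}
We fix a continuous function $\rho\ge0$ such that $R\ge-\rho$. This is no restriction on $M$, since $\rho$ may be the negative part of the lowest eigenvalue of $R$.

We are interested in the Riesz transform and the vertical Littlewood-Paley-Stein (LPS) function,
\[
\cR=d\Delta^{-1/2},\qquad H(f)=\Big(\int_0^\infty|de^{-t\Delta}f|^2\,dt\Big)^{1/2}.
\]
The study of their $L^p$ boundedness on manifolds goes back to Stein \cite{St} and Strichartz \cite{Str}. For $1<p\le2$ no geometric assumption is needed. This was shown for $H$ by Coulhon, Duong and Li \cite{CDL}, and recently for $\cR$ by Chen, Jiang, Li and Li \cite{CJLL}, whose Section 5 covers weighted manifolds. Their theorem and its dual form state that, with constants depending only on $p$,
\begin{equation}\label{cjll}
\|du\|_p\le C\|\Delta^{1/2}u\|_p\quad(1<p\le2),\qquad
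\|\Delta^{1/2}u\|_p\le C\|du\|_p\quad(2\le p<\infty).
\end{equation}

For $p>2$, Bakry \cite{Ba} proved that $\cR$ is bounded when $R\ge0$. A compact region of negative curvature can destroy this: on the connected sum of two copies of $\mathbb R^n$, $n\ge3$, the range is $1<p<n$ \cite{CD,CCH}. Most results which allow variable negative curvature are of one of two kinds. Those of the first kind work under the doubling property and Gaussian heat kernel bounds \cite{ACDH,Ca,CMO}. Those of the second kind control the semigroup on $1$-forms. Thus Cometx \cite{Co} assumes that the negative part of $R$ is subcritical and that $e^{-t\LF}$ satisfies a maximal inequality, while Chen, Duong, Li and Yan \cite{CDLY} assume $|de^{-t\Delta}f|^2\le Ce^{-t\Delta}|df|^2$.

The result closest to ours is a recent theorem of He \cite[Theorem A]{He}. On every complete unweighted $n$-manifold,
\begin{equation}\label{he}
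\|du\|_p\le C\big(\|\Delta^{1/2}u\|_p+\|u/r\|_p\big),
\end{equation}
where $r$ is a positive $1$-Lipschitz function such that $R\ge-(n-1)r^{-2}$. The proof uses local doubling, Poincaré and Cheng-Yau estimates, whose constants depend on $n$. The scale $r$ is governed by the pointwise size of the curvature. If the negative curvature has spikes of height $\delta^{-2}$ on a $\delta$-dense set, then $r=O(\delta)$ everywhere, however thin the spikes are.

We prove an inequality in which the curvature enters only through integrals and the dimension plays no role. Let $q>3$. A \emph{curvature weight of order $q$} is a positive locally Lipschitz function $m$ such that
\begin{equation}\label{weight}
\Delta(m^{q-2})+m^q\ge\rho^{q/2}
\end{equation}
in the weak sense. If $\rho\not\equiv0$ there is a smallest one, denoted by $m_q$. It gives equality in \eqref{weight}, and $\|m_q\|_q\le\|\rho^{1/2}\|_q$ (Proposition \ref{propweight}). Our main result is the following.

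\begin{theorem}\label{main}
Let $q>3$, let $m$ be a curvature weight of order $q$ and let $2\le p\le q$. Then
\begin{equation}\label{mainineq}
\|du\|_p\le C\big(\|\Delta^{1/2}u\|_p+\|mu\|_p\big)
\end{equation}
for every $u\in W^{1,2}\cap L^p$ such that $mu\in L^2$. The constant $C$ depends only on $p$ and $q$.
\end{theorem}

When $\rho\equiv0$ every positive constant is a curvature weight, and Bakry's theorem follows. Theorem \ref{main} also contains \eqref{he} for $p\ge2$, and it becomes false if $m$ is replaced by $\rho^{1/2}$. Both facts are checked at the end of Section \ref{secmain}. Combined with \eqref{cjll}, the theorem describes the gap between $\|du\|_p$ and $\|\Delta^{1/2}u\|_p$ on any complete manifold.

\begin{theorem}\label{twosided}
Let $m$ be a curvature weight of order $q>3$ and let $u\in\Lip$. With constants depending only on $p$ and $q$,
\begin{align*}
\|du\|_p+\|mu\|_p&\simeq\|\Delta^{1/2}u\|_p+\|mu\|_p&&(q'<p\le q),\\
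\|du\|_p&\simeq\|\Delta^{1/2}u\|_p+\inf_{v\in\Lip}\big(\|m(u-v)\|_p+\|dv\|_p\big)&&(2\le p\le q).
\end{align*}
\end{theorem}

The remainder in \eqref{mainineq} can be bounded by the curvature itself.

\begin{theorem}\label{remainder}
Let $q>3$ and $u\in\Lip$. If $2\le p\le q$ and $\frac1p=\frac1q+\frac1s$, then
\[
\|du\|_p\le C_{p,q}\big(\|\Delta^{1/2}u\|_p+\|\rho\|_{q/2}^{1/2}\,\|u\|_s\big).
\]
If $|u|\le h$ and $h^q$ is superharmonic, then
$\|du\|_q\le C_q\big(\|\Delta^{1/2}u\|_q+\|\rho^{1/2}h\|_q\big)$.
\end{theorem}

Here $q/2$ is any number larger than $3/2$. It may lie far below the exponent $n/2$ required in comparison geometry with integral curvature bounds, and no smallness is assumed.

We now turn to the boundedness of $\cR$ and $H$. Define the scale-invariant quantity
\[
k_p(t)=\sqrt t\;\big\|e^{-t\Delta}(\rho^{p/2})\big\|_\infty^{1/p},\qquad t>0 .
\]

\begin{theorem}\label{lps}
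Let $p>3$. For all $f\in L^2\cap L^p$,
\begin{align*}
\|\cR f\|_p&\le C_p\Big(1+\int_0^\infty k_p(t)\,\frac{dt}t\Big)\|f\|_p,\\
\|H(f)\|_p&\le C_p\Big(1+\int_0^\infty k_p(t)^2\,\frac{dt}t\Big)^{1/2}\|f\|_p .
\end{align*}
\end{theorem}

Under the doubling property and a Gaussian upper bound, $k_p(t)$ is at most a constant times $\tilde k_p(t)=\sqrt t\,\|\rho^{1/2}\mu(B(\cdot,\sqrt t))^{-1/p}\|_p$. In that setting Chen, Magniez and Ouhabaz \cite{CMO} proved that $\cR$ is bounded for $1<p<p_2$ if $\int_0^1\tilde k_{p_1}\frac{dt}t+\int_1^\infty\tilde k_{p_2}\frac{dt}t<\infty$ for some $p_1>2$ and $p_2>3$. For $p_1\ge p_2$, Theorem \ref{lps} recovers this result and adds the endpoint $p=p_2$, and the theorem itself needs neither doubling nor Gaussian bounds. On the connected sum of two copies of $\mathbb R^n$, $n\ge4$, we have $k_p(t)\simeq t^{\frac12-\frac n{2p}}$ for large $t$, and we obtain the exact range $p<n$.

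Since the constants are dimension-free, Theorem \ref{main} also applies under a logarithmic Sobolev inequality.

\begin{theorem}\label{meyer}
Suppose that $\mu(M)=1$, that $\int g^2\log g^2\le c_0\|dg\|_2^2$ whenever $g\in W^{1,2}$ and $\|g\|_2=1$, and that $\int e^{\delta\rho}\le c_1$ for some $\delta>0$. Then for every $p\in(1,\infty)$,
\[
\|du\|_p\simeq\|\Delta^{1/2}u\|_p,\qquad u\in\Lip,
\]
with constants depending only on $p,c_0,c_1$ and $\delta$.
\end{theorem}

Under assumptions of this type, Shigekawa \cite{Sh} obtained the inequality $\|du\|_p\le C\|(1+\Delta)^{1/2}u\|_s$ for $s>p$. Theorem \ref{meyer} removes the loss of integrability.

Our proof starts, like Bakry's, from a harmonic extension and Bochner's formula. We extend $u$ by the Poisson semigroup of $\Delta+2m^2$. This semigroup fails to commute with $d$, a difficulty treated for regular potentials by Miyokawa and Shigekawa \cite{MS}. The argument is a simple instance of the Bellman function method, which Carbonaro and Dragičević \cite{CaDr} applied to Bakry's theorem. The new ingredients are the equation \eqref{weight} and the function $(1+tm)^{1-p}|\xi|^p$, which is jointly convex in $(\xi,tm)$. We do not know whether Theorem \ref{main} holds for weights of order $2<q\le3$.

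Section \ref{secweight} constructs $m_q$ and Section \ref{secschro} collects scalar estimates for $\Delta+2m^2$. Theorems \ref{main}, \ref{twosided} and \ref{remainder} are proved in Section \ref{secmain}, Theorem \ref{lps} in Section \ref{seclps} and Theorem \ref{meyer} in Section \ref{seclsi}.

\textbf{Notations.} Functions are real-valued, $p'$ is the exponent conjugate to $p$, and $\Lip$ is the space of compactly supported Lipschitz functions. A superharmonic function is a continuous $v\in W^{1,2}_{loc}$ with $\Delta v\ge0$ weakly. Integrals without a domain are over $M$. By ``$\chi\to1$'' we mean that $\chi$ runs through an increasing sequence in $\Lip$ with $0\le\chi\le1$, which tends to $1$ pointwise and satisfies $\|d\chi\|_\infty\to0$. Such a sequence exists by completeness. It follows that
\begin{equation}\label{gaffney}
\int d^*Y=0\quad\text{for every locally Lipschitz $1$-form $Y$ with }Y,\ d^*Y\in L^1 .
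\end{equation}

\section{The curvature weight}\label{secweight}

The construction uses two classical tools, the interior estimate of Keller and Osserman \cite{Ke,Os} and the test functions of Brezis and Strauss \cite{BS}. On non-negative functions we set $\Delta^{-1}=\int_0^\infty e^{-t\Delta}dt$.

\begin{proposition}\label{propweight}
Let $q>3$ and $\rho\not\equiv0$. There is a smallest curvature weight $m_q$ of order $q$. It gives equality in \eqref{weight} and has the following properties.
\begin{enumerate}
\item[(i)] $\int m_q^q\,v\le\int\rho^{q/2}v$ for every superharmonic $v\ge0$.
\item[(ii)] $\Delta^{-1}(m_q^q)\le\Delta^{-1}(\rho^{q/2})$ almost everywhere.
\item[(iii)] $\|m_q\|_s\le\|\rho^{1/2}\|_s$ for $q\le s<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\nu=\rho^{q/2}$. Exhaust $M$ by smooth relatively compact domains $\Omega_j$, with $\Omega_j=M$ if $M$ is compact. The problem
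\[
\Delta\phi_j+\phi_j^{q/(q-2)}=\nu\ \text{ in }\Omega_j,\qquad\phi_j\in W^{1,2}_0(\Omega_j),
\]
has a bounded non-negative solution, because $0$ is a subsolution and large constants are supersolutions. By comparison, $\phi_j$ increases with $j$ and lies below $m^{q-2}$ for every curvature weight $m$. As $q/(q-2)>1$, the Keller-Osserman estimate in small coordinate balls bounds $\phi_j$ locally, uniformly in $j$. The limit $\phi$ solves the equation on $M$. It is $C^1$ by elliptic regularity and positive by the strong maximum principle. Set $m_q=\phi^{1/(q-2)}$ and $w_j=\phi_j^{1/(q-2)}$.

Test the equation for $\phi_j$ with $v\min(\phi_j/\varepsilon,1)$ and let $\varepsilon\to0$. This gives
\[
0\le\int\langle d\phi_j,dv\rangle\le\int_{\{\phi_j>0\}}(\nu-w_j^q)\,v,
\]
and (i) follows by monotone convergence. If $M$ is parabolic, the right side of (ii) is infinite. Otherwise we apply (i) to $v=\Delta^{-1}g$, with $0\le g\in C_c^\infty$, and use the symmetry of $\Delta^{-1}$.

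For $s=q$, (iii) is (i) with $v=1$. For $s>q$, test with $(\phi_j+\varepsilon)^\beta-\varepsilon^\beta$, where $\beta=\frac{s-q}{q-2}$. Letting $\varepsilon\to0$ gives $\int w_j^s\le\int\nu w_j^{s-q}$. We conclude by Hölder's inequality and monotone convergence.
\end{proof}

From now until the end of Section \ref{secmain}, $m$ is a curvature weight of order $q>3$. We write
\[
a=q-2>1,\qquad X=\frac{dm}m,\qquad\sigma=\rho^{q/2}m^{-a}.
\]

\begin{lemma}\label{lemhardy}
For $\psi\in\Lip$, $0\le g\in\Lip$ and $\varepsilon>0$,
\begin{gather}
\int(\sigma+a^2|X|^2)\psi^2\le2a\int|\psi|\,|X|\,|d\psi|+\int m^2\psi^2,\label{hardy}\\
\int\langle dm,dg\rangle\ge\int\big((a-1)|X|^2-m^2\big)\,mg,\label{super}\\
\rho\le\varepsilon\sigma+\varepsilon^{-2/a}m^2.\label{young}
\end{gather}
\end{lemma}

\begin{proof}
Testing \eqref{weight} with $m^{-a}\psi^2$ gives \eqref{hardy}. Testing it with $m^{1-a}g$ gives
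\[
a\int\langle dm,dg\rangle-a(a-1)\int|X|^2mg+\int m^3g\ge0,
\]
which implies \eqref{super}. Finally $\sigma=\rho\,(\rho/m^2)^{a/2}$, so that $\rho\le\varepsilon\sigma$ wherever $\rho\ge\varepsilon^{-2/a}m^2$.
\end{proof}

\section{The Schrödinger operator associated with a curvature weight}\label{secschro}

In this section we assume that $\inf m>0$. Let
\[
L=\Delta+2m^2
\]
be the self-adjoint operator with form domain $\cV=\{u\in W^{1,2}:mu\in L^2\}$. It has a spectral gap, $\Lip$ is a form core, and $P_t=e^{-t\sqrt L}$ is a symmetric sub-Markovian semigroup. Constants depend only on $p$ and $q$.

\begin{lemma}\label{lemschur}
The operator $m^2L^{-1}$ has norm at most $\frac12$ on $L^1$, and at most $1$ on $L^s$ for $1\le s\le q/2$.
\end{lemma}

\begin{proof}
We have $L1=2m^2$ and $L(m^a)\ge m^q$ in the weak sense. Comparison on an exhaustion of $M$ gives
\[
L^{-1}(m^2)\le\tfrac12,\qquad L^{-1}(m^q)\le m^a .
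\]
The first inequality is the $L^1$ bound. For $g\ge0$ and $s=q/2$, it also allows us to apply Jensen's inequality, which gives $(L^{-1}g)^s\le L^{-1}(g^sm^{-a})$. Therefore
\[
\int m^q(L^{-1}g)^s\le\int g^sm^{-a}L^{-1}(m^q)\le\int g^s .
\]
The other exponents follow by interpolation.
\end{proof}

\begin{lemma}\label{lemdecay}
Let $1<p\le q$ and $\gamma=\max(1,2p/q)$. For each $f\in L^p$ there is a function $F$ such that $\|F\|_p\le C\|f\|_p$ and
\begin{equation}\label{decay}
|P_tf|\le\min\big(1,(tm)^{-2/\gamma}\big)F,\qquad t>0 .
\end{equation}
In particular $mL^{-1/2}$ is bounded on $L^p$ for $1<p<q$.
\end{lemma}

\begin{proof}
The subordination density $\frac t{2\sqrt\pi}s^{-3/2}e^{-t^2/4s}$ is at most $Ct^{-2}$. Hence
\[
|P_tf|^\gamma\le P_t|f|^\gamma\le Ct^{-2}L^{-1}|f|^\gamma .
\]
Take $F=\sup_t|P_tf|+(Cm^2L^{-1}|f|^\gamma)^{1/\gamma}$. Since $1<p/\gamma\le q/2$, its norm is controlled by the maximal theorem \cite{St} and Lemma \ref{lemschur}. If $p<q$ then $2/\gamma>1$, and $m|L^{-1/2}f|\le m\int_0^\infty|P_tf|\,dt\le CF$.
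\end{proof}

The first assertion of the next lemma is due to Dziubański \cite{Dz} in $\mathbb R^n$; see also \cite{Ou}. We repeat the short argument.

\begin{lemma}\label{lemroot}
The operator $\Delta^{1/2}L^{-1/2}$ has norm at most $2$ on $L^s$ for $1\le s\le2$. For $2\le p<\infty$ and $u\in\cV$,
\begin{equation}\label{root}
\|L^{1/2}u\|_p\le2\|\Delta^{1/2}u\|_p+C\|mu\|_p .
\end{equation}
\end{lemma}

\begin{proof}
With $V=2m^2$, the integral formula for square roots and the resolvent identity give
\begin{equation}\label{resolvent}
(\Delta+V)^{1/2}-\Delta^{1/2}=\frac1\pi\int_0^\infty\lambda(\lambda+\Delta)^{-1}\,V(\lambda+\Delta+V)^{-1}\frac{d\lambda}{\sqrt\lambda}.
\end{equation}
Apply this to $L^{-1/2}f$, with $0\le f\in L^1\cap L^2$. The integrand is non-negative and $\lambda(\lambda+\Delta)^{-1}$ is a contraction on $L^1$. Thus
\[
\|f-\Delta^{1/2}L^{-1/2}f\|_1\le\|VL^{-1}f\|_1\le\|f\|_1 .
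\]
The operator is a contraction on $L^2$, and we interpolate. Next, for $g\in L^2\cap L^{p'}$,
\begin{equation}\label{form}
(L^{1/2}u,g)=(\Delta^{1/2}u,\Delta^{1/2}L^{-1/2}g)+2(mu,mL^{-1/2}g).
\end{equation}
Now \eqref{root} follows from the first assertion and Lemma \ref{lemdecay}, both used on $L^{p'}$.
\end{proof}

Taking for $V$ a constant $\varepsilon>0$ in \eqref{resolvent}, we also get the familiar bound
\begin{equation}\label{shift}
\|(\varepsilon+\Delta)^{1/2}u-\Delta^{1/2}u\|_p\le\sqrt\varepsilon\,\|u\|_p .
\end{equation}

\section{The Riesz transform on an arbitrary manifold for $p>2$}\label{secmain}

The main estimate is the following.

\begin{proposition}\label{key}
Assume that $\inf m>0$ and $3<p\le q$. For every $u\in\cV$,
\[
\|du\|_p\le C\big(\|L^{1/2}u\|_p+\|mu\|_p\big).
\]
\end{proposition}

\begin{proof}
Set $f=L^{1/2}u$ and $Q=\|f\|_p+\|mu\|_p$, which we may assume finite. We use two parameters $K,\Lambda\ge1$. Until $K$ is fixed in Step 5, the constants $C$ depend on neither of them.

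\smallskip
\emph{Step 1. The extension.} Let $u_t=P_tu$ and $f_t=P_tf$. With dots for derivatives in $t$,
\[
\dot u_t=-f_t,\qquad\ddot u_t=\Delta u_t+2m^2u_t .
\]
Both $u_t$ and $f_t$ belong to the domain of every power of $L$. As $m$ is locally Lipschitz, they lie in $W^{3,s}_{loc}$ for all $s<\infty$. Consider the section $\Xi=(du_t,Kf_t)$ of $T^*M\oplus\mathbb R$. By \eqref{bochner},
\begin{equation}\label{system}
\ddot\Xi=\nabla^*\nabla\Xi+(R+2m^2)\Xi+4m^2u_tX,
\end{equation}
where $R$ and $X$ are extended by zero on the second factor.

For a vector $\xi$, put
\[
J(\xi)=\min(|\xi|,\Lambda)^{p-2},\qquad\Phi(\xi)=\int_0^{|\xi|}\min(s,\Lambda)^{p-2}s\,ds,\qquad\Phi^*(\xi)=J(\xi)|\xi|^2-\Phi(\xi).
\]
The gradient of $\Phi$ is $J(\xi)\xi$, and $0\le\Phi^*(\xi)\le J(\xi)|\xi|^2$. If $\xi$ is a locally Lipschitz section and $\partial$ is a covariant derivative in space or time, then almost everywhere
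\begin{equation}\label{convex}
\begin{gathered}
J(\xi)|\partial\xi|^2\le\langle\partial\xi,\partial(J(\xi)\xi)\rangle\le(p-1)J(\xi)|\partial\xi|^2,\\
|\xi|\,|\partial J(\xi)|\le(p-2)J(\xi)|\partial\xi|,\qquad
\partial\Phi^*(\xi)=\langle\xi,\partial(J(\xi)\xi)\rangle .
\end{gathered}
\end{equation}
Define
\[
\Theta=1+tm,\qquad z=\Xi/\Theta,\qquad J=J(z),\qquad\psi=(\Theta J)^{1/2}|z| ,
\]
and note that $|d\Theta|\le\Theta|X|$. We shall estimate
\begin{gather*}
\cD(t)=\int\Theta J\big(|\nabla z|^2+|\dot z|^2\big),\qquad
\cN(t)=\int m^2\psi^2,\\
\cE(t)=\int\frac{m^2J}\Theta\big(m^2u_t^2+K^2f_t^2\big).
\end{gather*}
Their integrals over $(0,\infty)$ with respect to $t\,dt$ are denoted by $D$, $N$ and $E$.

Let $Y$ be either $\Xi$ or $du_t$, and let $y=Y/\Theta$ and $b(t)=\int\Theta\,\Phi(y)$. Since $\ddot\Theta=0$,
\begin{equation}\label{second}
\begin{aligned}
b'&=\int J(y)\langle y,\dot Y\rangle-m\Phi^*(y),\\
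b''&=\int\Theta\langle\dot y,\partial_t(J(y)y)\rangle+J(y)\langle y,\ddot Y\rangle .
\end{aligned}
\end{equation}
The differentiation is allowed, and $b'$ is locally absolutely continuous, because $t\mapsto Y$ is smooth from $(0,\infty)$ to $L^2$, $J(y)\le\Lambda^{p-2}$ and $m/\Theta\le1/t$. The spectral gap implies that $b$ and $tb'$ vanish at infinity. As $t\to0$, the spectral theorem gives $Y\to Y_0$ and $t\dot Y\to0$ in $L^2$. Also $tm\Phi^*(y)\le\Lambda^{p-2}\frac{tm}{1+tm}|Y|^2$ tends to $0$ in $L^1$. Hence $tb'\to0$ and $b\to\int\Phi(Y_0)$. Therefore, as an improper integral,
\begin{equation}\label{green}
\int\Phi(Y_0)=\int_0^\infty t\,b''(t)\,dt .
\end{equation}

\smallskip
\emph{Step 2. $N$ and $E$ are finite.} Test $Lu_t=\ddot u_t$ with $\chi^2mu_t$ and use \eqref{super} with $g=\chi^2u_t^2$. The terms containing $d\chi$ are handled by Young's inequality, using $a>1$. We get
\[
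\int\chi^2\big(\tfrac12m|du_t|^2+m^3u_t^2\big)\le\int\chi^2mu_t\ddot u_t+C\int mu_t^2|d\chi|^2 .
\]
Let $\chi\to1$. Since $\int mu_t\ddot u_t=-\frac d{dt}\int mu_tf_t-\int mf_t^2$, integration in $t$ gives
\[
\int_0^\infty\!\!\int\big(\tfrac12m|du_t|^2+m^3u_t^2+mf_t^2\big)\,dt\le\|mu\|_2\|f\|_2 .
\]
As $tm^2/\Theta\le m$ and $J\le\Lambda^{p-2}$, both $N$ and $E$ are finite.

\smallskip
\emph{Step 3. The Bochner estimate.} Fix $t$ with $\cN(t)+\cE(t)<\infty$. Put
\[
S_\chi=\int\chi^2\Theta J|\nabla z|^2,\qquad e_\chi=\int|d\chi|^2\psi^2 .
\]
Since $\psi^2\le\Lambda^{p-2}|\Xi|^2$, we have $e_\chi\to0$ as $\chi\to1$. Moreover,
\[
|d(\chi\psi)|\le\tfrac12|X|\chi\psi+\tfrac p2\chi(\Theta J)^{1/2}|\nabla z|+|d\chi|\psi .
\]
Apply \eqref{hardy} to $\chi\psi$. The first term above contributes $a\int|X|^2\chi^2\psi^2$ to the right side. This can be absorbed because $a^2>a$, and we obtain
\begin{equation}\label{whardy}
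\int(\sigma+|X|^2)\chi^2\psi^2\le C(S_\chi+\cN+e_\chi).
\end{equation}

Now test \eqref{system} with $\chi^2Jz$. By \eqref{convex} and $\Xi=\Theta z$,
\[
\langle\nabla\Xi,\nabla(Jz)\rangle\ge\Theta J|\nabla z|^2+t\langle dm,d\Phi^*(z)\rangle .
\]
By \eqref{super} with $g=\chi^2\Phi^*(z)$, and the bound $tm\Phi^*(z)\le\psi^2$,
\[
t\int\chi^2\langle dm,d\Phi^*(z)\rangle\ge-\cN-2\int\chi|d\chi|\,|X|\psi^2 .
\]
Using also $|\nabla\Xi|\le\Theta(|\nabla z|+|X||z|)$ and $R\ge-\rho$, we find
\begin{multline*}
\int\chi^2J\langle z,\ddot\Xi\rangle\ge S_\chi-\cN-\int\rho\chi^2\psi^2-4\cE^{1/2}\|\chi\psi X\|_2\\
-Ce_\chi^{1/2}\big(S_\chi^{1/2}+\|\chi\psi X\|_2\big).
\end{multline*}
By \eqref{young} with $\varepsilon$ small, \eqref{whardy} and Young's inequality, the right side is at least $\frac12S_\chi-C(\cN+\cE+e_\chi)$. Let $\chi\to1$. For $Y=\Xi$, \eqref{second} and \eqref{convex} then give $b''\ge\frac12\cD-C(\cN+\cE)$. We have $\Phi(2\xi)\le2^p\Phi(\xi)$ and $\Phi(\xi)\le|\xi|^p$, so \eqref{green} yields
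\begin{equation}\label{estD}
D\le C\Big(\int\Phi(du)+K^pQ^p+N+E\Big).
\end{equation}
In particular $D$ is finite. Letting $\chi\to1$ in \eqref{whardy} also gives
\begin{equation}\label{estX}
\int\Theta J|X|^2|z|^2\le C(\cD+\cN).
\end{equation}

\smallskip
\emph{Step 4. The boundary value.} The last component of $\Theta z$ is $Kf_t$. Therefore
\begin{equation}\label{small}
|df_t|\le\frac\Theta K\big(|\nabla z|+|X||z|\big),\qquad
|\ddot u_t|=|\dot f_t|\le\frac\Theta K\big(|\dot z|+m|z|\big).
\end{equation}
Take now $Y=du_t$ in \eqref{second}. Then $y$ is the first component of $z$, so that $J(y)\le J$ and $|\nabla y|\le|\nabla z|$. From $\Theta\dot y=-df_t-my$, together with \eqref{convex}, \eqref{estX} and \eqref{small},
\[
\int\Theta\langle\dot y,\partial_t(J(y)y)\rangle\le CK^{-2}\cD+C\cN .
\]
For the other term of $b''$, note that
\[
|d^*(J(y)y)|\le CJ\big(\Theta^{-1}|\Delta u_t|+|\nabla z|+|X||z|\big),\qquad
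|\Delta u_t|\le|\ddot u_t|+2m^2|u_t| .
\]
Apply \eqref{gaffney} to the integrable form $\ddot u_tJ(y)y$. For almost every $t$, \eqref{estX} and \eqref{small} give
\[
\int J(y)\langle y,d\ddot u_t\rangle=\int\ddot u_t\,d^*(J(y)y)\le CK^{-1}(\cD+\cN+\cE).
\]
By \eqref{green},
\begin{equation}\label{estB}
\int\Phi(du)\le CK^{-1}D+C(N+E).
\end{equation}

\smallskip
\emph{Step 5. Conclusion.} Insert \eqref{estB} in \eqref{estD} and fix $K=K(p,q)$ so large that $D$ can be absorbed. We get
\begin{equation}\label{estDB}
D+\int\Phi(du)\le C(Q^p+N+E).
\end{equation}
To bound $N$, apply \eqref{gaffney} to $u_tm^2\Theta^{-1}J\,du_t$. This form is integrable because $m/\Theta\le1/t$ and $mu_t\in L^2$. Using \eqref{convex} and $u_t\Delta u_t\le u_t\ddot u_t$, we obtain
\[
\int\frac{m^2J}\Theta|du_t|^2\le C\int m^2|u_t|\,J\big(\Theta^{-1}|\ddot u_t|+|\nabla z|+|X||z|\big)\le C\cE^{1/2}(\cD+\cN)^{1/2}.
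\]
The remaining part of $\cN$ is at most $\cE$. Hence $N\le CE^{1/2}(D+N)^{1/2}+E$. Together with \eqref{estDB} and the finiteness of $N$, this gives
\begin{equation}\label{estN}
N\le C(Q^p+E).
\end{equation}

Finally, let $F$ be given by Lemma \ref{lemdecay}. As $2/\gamma\ge1$,
\[
m|u_t|+|f_t|\le m|u|+m\int_0^t|f_s|\,ds+F\le m|u|+\big(2+\log(1+tm)\big)F .
\]
Apply Hölder's inequality for the measure $tm^2\Theta\,d\mu\,dt$, using $J^{p/(p-2)}\le J|z|^2$. Then substitute $s=tm(x)$ for each $x$. This gives
\begin{align*}
E&\le N^{1-2/p}\Big(\int_0^\infty\!\!\int tm^2\Theta^{1-p}\big(m^2u_t^2+K^2f_t^2\big)^{p/2}dt\Big)^{2/p}\\
&\le CN^{1-2/p}Q^2\Big(\int_0^\infty\frac{s\,(2+\log(1+s))^p}{(1+s)^{p-1}}\,ds\Big)^{2/p}.
\end{align*}
The last integral converges because $p>3$. By \eqref{estN} it follows that $N+E\le CQ^p$. Then $\int\Phi(du)\le CQ^p$ by \eqref{estDB}, and we let $\Lambda\to\infty$.
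\end{proof}

\textbf{Proof of Theorem \ref{main}.} For $\varepsilon>0$ the function $(m^a+\varepsilon^a)^{1/a}$ is again a curvature weight, and it lies between $m$ and $m+\varepsilon$. Since $u\in L^2\cap L^p$, we may therefore assume that $\inf m>0$.

For $3<p\le q$, combine Proposition \ref{key} with \eqref{root}. For $3<p<q$, Proposition \ref{key} and Lemma \ref{lemdecay} show that $dL^{-1/2}$ is bounded on $L^p$. It is a contraction on $L^2$, so by interpolation
\begin{equation}\label{rieszL}
\|dL^{-1/2}g\|_p\le C\|g\|_p,\qquad2\le p<q .
\end{equation}
Together with \eqref{root}, this settles the case $2\le p\le3$. \qed

\medskip
\textbf{Proof of Theorem \ref{twosided}.} For $2\le p\le q$ the first equivalence follows from Theorem \ref{main} and \eqref{cjll}. For $q'<p<2$ one direction is \eqref{cjll}. For the other we may again assume that $\inf m>0$. The first term on the right of \eqref{form} equals $(du,dL^{-1/2}g)$. Using \eqref{rieszL} and Lemma \ref{lemdecay} on $L^{p'}$, we get $\|L^{1/2}u\|_p\le C(\|du\|_p+\|mu\|_p)$. By Lemma \ref{lemroot}, $\|\Delta^{1/2}u\|_p\le2\|L^{1/2}u\|_p$.

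For the second equivalence, apply Theorem \ref{main} to $u-v$ and \eqref{cjll} to $v$:
\[
\|du\|_p\le\|dv\|_p+C\big(\|\Delta^{1/2}u\|_p+\|dv\|_p+\|m(u-v)\|_p\big).
\]
The converse follows from \eqref{cjll} and the choice $v=u$. \qed

\medskip
\textbf{Proof of Theorem \ref{remainder}.} If $\rho\equiv0$, take a constant weight and let it tend to $0$. Otherwise take $m=m_q$. By Proposition \ref{propweight}, $\|mu\|_p\le\|\rho^{1/2}\|_q\|u\|_s$ and $\int m^q|u|^q\le\int m^qh^q\le\int\rho^{q/2}h^q$. \qed

\medskip
\textbf{Remarks.} 1. Let $M$ and $r$ be as in \eqref{he}, and take $\rho=(n-1)r^{-2}$. By \cite[Proposition 2.6]{He} there is a partition of unity $(\chi_i)$ of bounded overlap, with $r\simeq r_i$ on the support of $\chi_i$ and $|\Delta\chi_i|\le Cr_i^{-2}$. For $A$ large, the formula $m^{q-2}=A\sum_ir_i^{2-q}\chi_i$ defines a curvature weight, and $m\simeq1/r$. Thus Theorem \ref{main} implies \eqref{he} for $p\ge2$.

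2. For no $p>2$ does \eqref{mainineq} hold with $\rho^{1/2}$ in place of $m$. Take the metric $dx^2+w(x)^2d\theta^2$ on $\mathbb R\times\mathbb S^1$, where $w\ge1$ is smooth and even, $w=1+|x|$ for $|x|\ge\delta$, and $0\le w''\le C/\delta$. Let $\rho=w''/w$. Let $u=\zeta(x/T)\int_0^xdy/w(y)$, where $\zeta\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. The second factor is harmonic, so for large $T$
\[
\|\Delta^{1/2}u\|_p\le C\|u\|_p^{1/2}\|\Delta u\|_p^{1/2}\le CT^{2/p-1}\log T .
\]
Also $\|\rho^{1/2}u\|_p\le C\delta^{1/2}$. But $\|du\|_p$ stays bounded below as $\delta\to0$ and $T\to\infty$.

\section{Vertical LPS functions under integral conditions on the Ricci curvature}\label{seclps}

In this section $p>3$. We take $m=m_p$ if $\rho\not\equiv0$, and $m=0$ otherwise. In both cases \eqref{mainineq} holds. Set
\[
\bar k(t)=\sum_{j\ge0}2^{-j(\frac12-\frac1p)}k_p(2^jt).
\]
The norms of $\bar k$ in $L^1(dt/t)$ and $L^2(dt/t)$ are at most $C_p$ times those of $k_p$.

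\begin{lemma}\label{lemheat}
For $s\in\{2,p\}$ and $t>0$, we have $\|me^{-3t\Delta}f\|_s\le C_p\,t^{-1/2}\,\bar k(t)\|f\|_s$.
\end{lemma}

\begin{proof}
Let $A_t=\frac1t\int_t^{2t}e^{-\tau\Delta}d\tau$ and $\kappa(t)=\|e^{-t\Delta}\rho^{p/2}\|_\infty$. The function $\kappa$ is non-increasing. By Proposition \ref{propweight}(ii),
\[
A_t(m^p)\le\frac1te^{-t\Delta}\Delta^{-1}(m^p)\le\frac1t\int_t^\infty\kappa(\tau)\,d\tau\le\sum_{j\ge0}2^j\kappa(2^jt)\le\big(t^{-1/2}\bar k(t)\big)^p .
\]
Let $f^*=\sup_\tau|e^{-\tau\Delta}f|$. Averaging the identity $e^{-3t\Delta}f=e^{-\tau\Delta}e^{-(3t-\tau)\Delta}f$ over $\tau\in[t,2t]$ gives $|e^{-3t\Delta}f|\le A_tf^*$. Since $A_t$ is symmetric and sub-Markovian, two applications of Jensen's inequality give
\[
\int m^s|e^{-3t\Delta}f|^s\le\int(f^*)^sA_t(m^s)\le\|A_t(m^p)\|_\infty^{s/p}\|f^*\|_s^s .
\]
We conclude by the maximal theorem \cite{St}.
\end{proof}

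\textbf{Proof of Theorem \ref{lps}.} In each case we assume that the integral in the statement is finite. Let
\[
u=(\varepsilon+\Delta)^{-1/2}f=\frac1{\sqrt\pi}\int_0^\infty e^{-\varepsilon t}e^{-t\Delta}f\,\frac{dt}{\sqrt t}.
\]
Then $u\in W^{1,2}\cap L^p$, and $\|\Delta^{1/2}u\|_p\le2\|f\|_p$ by \eqref{shift}. By Lemma \ref{lemheat}, $\|mu\|_s\le C\|f\|_s\int_0^\infty k_p\frac{dt}t$ for $s=2$ and $s=p$. Apply Theorem \ref{main} and let $\varepsilon\to0$. Since $du\to\cR f$ in $L^2$, Fatou's lemma gives the first estimate.

For the second, let $(e_j)$ be an orthonormal basis of $L^2(0,\infty)$ made of bounded functions with compact support in $(0,\infty)$. Put $v_j=\int_0^\infty e_j(t)e^{-t\Delta}f\,dt$. By Lemma \ref{lemheat}, Theorem \ref{main} applies to the finite sums $\sum\pm v_j$. Averaging over the signs and using Parseval's identity, we get
\[
\|H(f)\|_p\le C\Big\|\Big(\int_0^\infty|\Delta^{1/2}e^{-t\Delta}f|^2dt\Big)^{1/2}\Big\|_p+C\Big\|\Big(\int_0^\infty|me^{-t\Delta}f|^2dt\Big)^{1/2}\Big\|_p .
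\]
The first term is a horizontal square function, and it is at most $C_p\|f\|_p$ by \cite{Cow,CDMY}. By Minkowski's inequality and Lemma \ref{lemheat}, the second is at most $C_p\|f\|_p(\int_0^\infty k_p^2\frac{dt}t)^{1/2}$. \qed

\medskip
\textbf{Remark.} For a $1$-form $\omega\in L^2$ we have $d^*e^{-t\sqrt{\LF}}\omega=\Delta^{1/2}e^{-t\sqrt\Delta}\cR^*\omega$. Hence, if $\int_0^\infty k_p\frac{dt}t<\infty$, the functional $(\int_0^\infty|d^*e^{-t\sqrt{\LF}}\omega|^2\,t\,dt)^{1/2}$ studied in \cite{Co} is bounded on $L^{p'}$.

\section{The Riesz transform under a logarithmic Sobolev inequality}\label{seclsi}

We work under the assumptions of Theorem \ref{meyer}, and constants may now depend on $p,c_0,c_1$ and $\delta$. By Bakry's theorem we may assume that $\rho\not\equiv0$. The next lemma is a variant of the Orlicz space estimates of Bakry and Meyer \cite{BM}.

\begin{lemma}\label{lemlsi}
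Let $p>3$ and $m=m_p$. Then $m(1+\Delta)^{-1/2}$ is bounded on $L^p$.
\end{lemma}

\begin{proof}
Expanding the exponential and using Proposition \ref{propweight}(iii), we get $\int e^{\delta m^2}\le C$. Let $0\le g\in L^\infty$ with $\|g\|_p=1$. Put
\[
v=(1+\Delta)^{-1}g,\qquad\ell=\log(e+v),\qquad\eta=(v^p\ell^{p-1})^{1/2},\qquad I=\int(v\ell)^p<\infty .
\]
Testing the equation for $v$ with $(v\ell)^{p-1}$ gives
\[
\|d\eta\|_2^2+\|\eta\|_2^2\le C\int g\,(v\ell)^{p-1}\le CI^{1/p'}.
\]
We have $\ell\le C\log(e+\eta^2)$, and $x\log(e+x)\le x\log x+e$ for $x\ge0$. The logarithmic Sobolev inequality for $\eta$ therefore gives
\[
I=\int\eta^2\ell\le C+CI^{1/p'}\log(e+I).
\]
Hence $I\le C$. Distinguishing whether or not $v>e^{\delta m^2/(2p)}$, we have
\[
m^2v\le\frac{2p}\delta\,v\ell+m^2e^{\delta m^2/(2p)}.
\]
So $m^2(1+\Delta)^{-1}$ is bounded on $L^p$. As in Lemma \ref{lemdecay}, $|e^{-t\sqrt{1+\Delta}}f|\le Ct^{-2}(1+\Delta)^{-1}|f|$. Splitting the integral in $t$ at $1/m$, we obtain
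\[
m|(1+\Delta)^{-1/2}f|\le\sup_t|e^{-t\sqrt{1+\Delta}}f|+Cm^2(1+\Delta)^{-1}|f| ,
\]
and both terms are bounded on $L^p$.
\end{proof}

\textbf{Proof of Theorem \ref{meyer}.} The logarithmic Sobolev inequality implies a spectral gap. By interpolation, $e^{-t\Delta}$ decays exponentially on the functions of mean zero in $L^p$. Let $p>3$, let $f\in L^p$ have mean zero, and put $u=\Delta^{-1/2}f$. Then $u\in W^{1,2}$ and $\|u\|_p\le C\|f\|_p$. By Lemma \ref{lemlsi} and \eqref{shift},
\[
\|mu\|_2\le\|mu\|_p\le C\|(1+\Delta)^{1/2}u\|_p\le C\|f\|_p .
\]
Theorem \ref{main} gives $\|\cR f\|_p\le C\|f\|_p$. The operator $\cR$ vanishes on constants. By interpolation and \eqref{cjll}, it is thus bounded on $L^p$ for all $p\in(1,\infty)$. The reverse inequality follows from $\Delta^{1/2}u=\cR^*du$. \qed

\end{document}
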